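# The $(C^\vee,C)$ standard representation in arbitrary rank: interpolation, simple spectrum and irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu constructed two stable limits of the polynomial representation of the double affine Hecke algebra of type $(C_n^\vee,C_n)$. We show that they are the fibres at $0$ and $\infty$ of an explicit family of representations over $\mathbb P^1$, in which $u=t^n$ is a free parameter. We construct eigenfunctions with simple joint spectrum. They interpolate between Wu's two families and the partially symmetric Koornwinder polynomials of finite rank. We then determine exactly which members of the family are irreducible. In particular, both stable limits are irreducible.

## 1. Introduction

### Setting

Let $K=\mathbb Q(q,t,a,b,c,d)$, $t_0=-cd/q$, $t_\infty=-ab$ and $\theta=t_0t_\infty$. On $P_n=K[x_1^{\pm1},\dots,x_n^{\pm1}]$, let $s_0$ send $x_1$ to $q/x_1$, let $s_i$ swap $x_i$ and $x_{i+1}$ for $0<i<n$, and let $s_n$ invert $x_n$. Put $\psi(z)=(1-tz)/(1-z)$. Noumi's operators are $T_i=t_i+\psi_i(s_i-1)$, where $t_i=t$ for $0<i<n$, $t_n=t_\infty$, and
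$$\psi_0=\frac{(x_1-c)(x_1-d)}{x_1^2-q},\qquad \psi_i=\psi(x_i/x_{i+1}),\qquad \psi_n=\frac{(1-ax_n)(1-bx_n)}{1-x_n^2}.$$
Let $X_i$ be multiplication by $x_i$, and set
$$B_i=T_{i-1}^{-1}\cdots T_1^{-1}T_0T_1\cdots T_{i-1},\qquad J_i^{(n)}=T_i\cdots T_n\cdots T_i,\qquad Y_i^{(n)}=t^{i-n}B_iJ_i^{(n)},$$
$$Y_i^{*(n)}=\theta\,(Y_i^{(n)})^{-1},\qquad D^{(n)}=\sum_{i=1}^n\big(Y_i^{(n)}+Y_i^{*(n)}-\theta t^{n-i}-t^{i-n}\big).$$
The $Y_i^{(n)}$ are the Cherednik operators of [Wu], whose $q,a,c,T_i$ are our $q^{-1},-a,-c/q,t_iT_i^{-1}$.

The ring of almost symmetric Laurent polynomials is $V=\bigcup_kV_k$, where
$$V_k=K[x_1^{\pm1},\dots,x_k^{\pm1}][p_1,p_2,\dots].$$
For $n\ge k$, define $\pi_n:V_k\to P_n$ by $p_r\mapsto\sum_{i\le n}(x_i^r+x_i^{-r})$. Put $p_r^{(k)}=p_r-\sum_{i\le k}(x_i^r+x_i^{-r})$. The operators $T_0,T_1,T_2,\dots$ act on $V$: the transpositions fix every $p_r$, and $s_0$ fixes every $p_r^{(1)}$. Limits of sequences $\pi_n(f_n)$, with $f_n$ in a fixed finite-dimensional subspace of $V$, are taken coefficientwise.

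### Previous results

Wu [Wu] showed that $t^nY_i^{(n)}$ and $t^{-n}Y_i^{(n)}$ have $t$-adic and $t^{-1}$-adic limits respectively, giving two representations on $V$. That paper also studies their triangularity and constructs stable limit Koornwinder polynomials $\mathcal E^\pm_{\lambda|\mu}$. It follows the type $A$ theory of Ion and Wu [IW1, IW2]. In type $A$, Bechtloff Weising [BW] made the spectrum simple by adding one operator.

Rains [R1] lifted the *symmetric* Koornwinder polynomials to symmetric functions in which $t^n$ is a free parameter. In finite rank, Sahi [Sa] proved generic irreducibility and Kasatani [Ka] treated special parameters. Partially symmetric polynomials in finite rank are studied in [Sc].

I know of no earlier nonsymmetric version of Rains's lift, and of no earlier irreducibility result for $V$.

### New results

Let $u$ be an indeterminate. Call an operator *three-term* if it has the form $O=u^{-1}O^++O^0+uO^-$ with $O^\pm,O^0\in\operatorname{End}_KV$.

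**Theorem A.** There are commuting three-term operators $Y_i,Y_i^*$ $(i\ge1)$ and $D$, given by the closed formulas of Section 3, with the following property. For every $k\geq 0$, each $O\in\{Y_i,Y_i^*\ (i\le k),\,D\}$ preserves $V_k$ and satisfies
$$O^{(n)}\pi_n=\pi_n\,(t^{-n}O^++O^0+t^nO^-)\quad\text{on }V_k,\text{ for every }n>k.$$
Every relation among $T_i,X_i^{\pm1},Y_i,Y_i^*,D$ that holds in all large ranks holds identically in $u$.

In particular, Wu's limit operators are the coefficients $Y_i^\pm$.

Let $L\supseteq K$ be any field and let $\xi\in\mathbb P^1(L)$. Put $O[0]=O^+$ and $O[\infty]=O^-$, and put $O[\xi]=O|_{u=\xi}$ otherwise. Let $V(\xi)$ be $L\otimes V$, regarded as a module over the algebra generated by all $T_i$, $X_i^{\pm1}$ and $Y_i[\xi]$. Then $V(0)$ and $V(\infty)$ are Wu's two representations.

Call $\xi$ *regular* if $\xi\in\{0,\infty\}$ or $abcd\,\xi^2\notin\mathbb Q(q,t)$. Every $t^n$ is regular.

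Let $\mathcal I_k$ be the set of pairs $\alpha=(\lambda|\mu)$ with $\lambda\in\mathbb Z^k$ and $\mu$ a partition. Let $m_\alpha$ be $x^\lambda$ times the monomial symmetric function $m_\mu$, written in the power sums $p_r^{(k)}$. The $m_\alpha$ form a basis of $V_k$. The order on $\mathcal I_k$ is defined in Section 2.

**Theorem B.** For $\alpha=(\lambda|\mu)\in\mathcal I_k$ there is a unique joint eigenvector $E_\alpha=m_\alpha+(\text{lower terms})$ of $Y_1,\dots,Y_k,D$ in $K(u)\otimes V_k$. Write $E_\lambda=E_{\lambda|\emptyset}$. Let $\xi$ be regular.

1. $E_\alpha$ has no pole at $\xi$. The $E_\alpha(\xi)$ form a basis of $L\otimes V_k$. It diagonalizes $Y_i[\xi],Y_i^*[\xi]$ $(i\le k)$ and $D[\xi]$, with pairwise distinct joint eigenvalues.
2. If $n>k$ and $n\ge k+\ell(\mu)$, then $\pi_nE_\alpha(t^n)$ is the monic partially symmetric Koornwinder polynomial of rank $n$. Wu's $\mathcal E_\alpha^+$ and $\mathcal E^-_\alpha$ are scalar multiples of $E_\alpha(0)$ and $E_\alpha(\infty)$. For $k=0$ we recover Rains's lift.
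3. The $E_{\lambda|\mu}(\xi)$, with $\lambda$ empty or ending in a nonzero entry, form a basis of $V(\xi)$.
4. For $\xi=0$ this basis diagonalizes all the $Y_i[0]$. For $\xi\ne0$, the common eigenvectors of all the $Y_i[\xi]$ span the same space as the $E_\lambda(\xi)$, and this space does not contain $p_1$.

This also corrects two statements in [Wu].

- Theorem 3 there asserts a simultaneous eigenbasis for all the $Y_i^-$. By (4), none exists. The eigenvalue equations do hold for $i\le k$.
- A remark in §5.3 there characterizes $\mathcal E^+_{\lambda|\mu}$ by triangularity and the $Y_i^+$ alone. This fails because every $Y_i^+$ kills $V_0$. Part (1) supplies the missing operators.

The main result is the following.

**Theorem C.** For any $\xi\in\mathbb P^1(L)$, the module $V(\xi)$ is reducible if and only if $\xi$ lies in
$$\Sigma=\Big\{\gamma^{-1}q^{-i}t^{j}\ :\ i,j\ge0,\quad \gamma\in\big\{q,\ \tfrac{qab}t,\ \tfrac{ac}t,\ \tfrac{ad}t,\ \tfrac{bc}t,\ \tfrac{bd}t,\ \tfrac{cd}t,\ \tfrac{abcd}{t^2}\big\}\Big\}.$$
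In particular, both stable limit representations are absolutely irreducible.

Let $f\mapsto\bar f$ be the ring involution that inverts $q,t,a,b,c,d,u$ and all $x_i$, and fixes all $p_r$.

**Theorem D.** For regular $\xi$, let $I_\xi$ be the spectral projection onto $\ker D[\xi]=L$. The radical of the form $I_\xi(fg)$ is the unique maximal proper submodule of $V(\xi)$. Moreover, the two limit families are biorthogonal: for $\alpha,\beta\in\mathcal I_k$,
$$I_0\big(E_\alpha(0)\,\overline{E_\beta(\infty)}\big)\ne0\iff\alpha=\beta .$$

The idea of freeing $t^n$ comes from [R1], and the idea of adding an operator such as $D$ comes from [BW]. The operator $S_k$ below is an analogue of the operator $d_-$ of Carlsson and Mellit [CM]. Section 7 adapts the intertwiner argument of Cherednik and Sahi.

## 2. Finite-rank facts

For a finitely supported integer sequence $\nu$, let $\nu^+$ be the partition formed by the $|\nu_i|$. Write $\nu'\le\nu$ in either of two cases:

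- $\nu'^+<\nu^+$ in dominance order, where the sizes may differ;
- $\nu'^+=\nu^+$, and all partial sums of $\nu'-\nu$ are nonnegative.

Order $\mathcal I_k$ through $\nu(\lambda|\mu)=(\lambda,-\mu,0,0,\dots)$.

List the indices by decreasing $\nu_i$ in the order $0\prec1\prec-1\prec2\prec-2\prec\cdots$. Break ties from left to right for entries $\le0$, and from right to left for entries $>0$. Let $\rho_i\ge1$ be the place of $i$ in this list. Put
$$y_i(\nu)=\begin{cases}\theta u\,q^{-\nu_i}t^{-\rho_i},&\nu_i\le0,\\ u^{-1}q^{-\nu_i}t^{\rho_i},&\nu_i>0,\end{cases}\qquad
\varepsilon(\nu)=\theta u\sum_j(q^{\nu_j^+}-1)t^{-j}+u^{-1}\sum_j(q^{-\nu_j^+}-1)t^j .$$

In the following known facts the rank is $n$, and $u=t^n$. For (F1)–(F3), see [Sa], [St, §§3–4] and [Ka, §2]. The conventions of [St, Ka] are converted to ours by rescaling the generators and applying the bar involution, which satisfies $\overline{T_i\bar f}=T_i^{-1}f$. Our $E_\nu^{(n)}$ is the bar of their polynomial of index $-\nu$.

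**(F1)** The $T_i$ satisfy the braid relations of type $\tilde C_n$ and $(T_i-t_i)(T_i+1)=0$. The $Y_i$ commute, and $T_iY_{i+1}T_i=tY_i$. The operator $D^{(n)}$ commutes with $T_0,\dots,T_n$. With $U=t_0X_1T_0^{-1}$,
$$(U-c)(U-d)=0,\qquad (UY_1+t_0a)(UY_1+t_0b)=0 .$$

**(F2)** We have $Y_ix^\nu=y_i(\nu)x^\nu+(\text{lower terms})$. There is a joint eigenbasis $E^{(n)}_\nu=x^\nu+(\text{lower terms})$, on which $D^{(n)}$ has eigenvalues $\varepsilon(\nu)$.

**(F3)** We have
$$T_iE^{(n)}_\nu\in KE^{(n)}_\nu+KE^{(n)}_{s_i\nu}\quad(1\le i\le n),\qquad UE^{(n)}_\nu\in KE^{(n)}_\nu+KE^{(n)}_{(1-\nu_1,\nu_2,\dots)}.$$
If $s_i\nu\ne\nu$, then passing to $s_i\nu$ swaps $y_i$ and $y_{i+1}$ when $i<n$, and replaces $y_n$ by $\theta/y_n$ when $i=n$. For $i<n$, $\nu_i>\nu_{i+1}$ and $\eta=y_i(\nu)/y_{i+1}(\nu)$,
$$(T_i-t)E^{(n)}_\nu=E^{(n)}_{s_i\nu}-\psi(1/\eta)E^{(n)}_\nu,\qquad (T_i-t)E^{(n)}_{s_i\nu}=-\psi(\eta)(T_i-t)E^{(n)}_\nu .$$
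So the coefficient of $E^{(n)}_\nu$ in $T_iE^{(n)}_{s_i\nu}$ is $h(\eta)=\psi(\eta)\psi(1/\eta)$. For $\nu_n>0$ and $y=y_n(s_n\nu)$, the coefficient of $E^{(n)}_\nu$ in $T_nE^{(n)}_{s_n\nu}$ is
$$h_\infty(y)=\frac{t_\infty(y-1)(y-\theta)(y+t_0)(y+t_\infty)}{(y^2-\theta)^2}.$$

**(F4)** (van Diejen and Sahi; see [R2, Theorem 4.1].) Let $I^{(n)}$ be the spectral projection onto $\ker D^{(n)}=K$. On symmetric polynomials it is the normalized Koornwinder integral. The monic symmetric Koornwinder polynomials satisfy $I^{(n)}(K_\mu K_{\mu'})=\delta_{\mu\mu'}N_\mu(t^n)$, where
$$N_\mu(u)=R_\mu(abcd\,u^2)\prod_{r\ge1}\prod_{s=1}^{\mu_r}\prod_\gamma(1-\gamma u\,q^{s-1}t^{1-r}).$$
Here $R_\mu$ is a rational function over $\mathbb Q(q,t)$ that does not depend on $n$, and $\gamma$ runs over $1,\frac{ab}t,\frac{ac}t,\frac{ad}t,\frac{bc}t,\frac{bd}t,\frac{cd}t,\frac{abcd}{t^2}$.

Let $W_{>k}$ be the group of permutations and inversions of $x_{k+1},\dots,x_n$.

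**Lemma 1.**

(a) For $\alpha=(\lambda|\mu)\in\mathcal I_k$, every exponent occurring in $\pi_nm_\alpha$ is $\le\nu(\alpha)$. If $n\ge k+\ell(\mu)$, then $x^{\nu(\alpha)}$ has coefficient $1$.

(b) (*Transfer.*) If $F\in K(u)\otimes V$ and $\pi_nF(t^n)=0$ for all large $n$, then $F=0$.

*Proof.* (a) A monomial arises by assigning the parts of $\mu$ to distinct letters $x_j^{\pm1}$ with $j>k$. The assignments that never use both $x_j$ and $x_j^{-1}$ give each element of $W_{>k}\nu(\alpha)$ once, and $\nu(\alpha)$ is the largest of these. In any other assignment, cancellation strictly shrinks the partition $\nu^+$.

(b) By (a), $\pi_n$ is injective on any given finite-dimensional subspace once $n$ is large. So each coefficient of $F$ has infinitely many zeros. ∎

## 3. Proof of Theorem A

Fix $k\ge1$ and put
$$v=ut^{1-k},\qquad w(z)=\frac{(1-az)(1-bz)}{1-tz^2},\qquad \Omega_k(z)=\exp\sum_{r\ge1}\frac{1-t^r}{r}p_r^{(k-1)}z^r .$$
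For a rational function $g(z)$, define
$$\mathcal R[g]=\operatorname*{Res}_{z=0}g\,w\,\Omega_k(z)\,dz+v\sum_{tz^2=1}\operatorname{Res}\,g\,w\,dz+v^2\operatorname*{Res}_{z=\infty}\frac{g\,w\,dz}{\Omega_k(1/tz)} .$$
The residues at $0$ and $\infty$ are formal, and $1/tz$ means $1/(tz)$.

Write $f\in V_k$ as a Laurent polynomial $f(x_k)$ over $V_{k-1}$. Define $V_{k-1}$-linear maps
$$J_kf=t_\infty t^{-2}v^2f+\mathcal R\Big[\frac{f(1/z)-f(x_k)}{x_k-tz}\Big],\qquad S_kf=\frac1{1-t}\,\mathcal R\Big[\frac{f(1/z)}z\Big].\tag{1}$$
When $tz^2=1$ we have $1/z=tz$, so the first bracket is then a Laurent polynomial in $x_k$. Hence $J_k:V_k\to V_k$ and $S_k:V_k\to V_{k-1}$ are polynomials in $u$ of degree at most two. Direct evaluation gives
$$J_k1=t_\infty t^{-2}v^2,\qquad S_k1=\frac{(1-v)(1-abv/t)}{1-t}.\tag{2}$$

Let $S_k^{(n)}=1+T_k+T_{k+1}T_k+\dots+J_k^{(n)}$ be the sum of all final segments of the word $J_k^{(n)}$. These segments correspond to the minimal coset representatives of $W_{>k-1}/W_{>k}$. So on $W_{>k}$-invariants, $S_k^{(n)}$ is proportional to the Hecke symmetrizer of $W_{>k-1}$.

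**Proposition 2.** For $n\ge k$ and $u=t^n$, we have $\pi_nJ_k=J_k^{(n)}\pi_n$ and $\pi_nS_k=S_k^{(n)}\pi_n$ on $V_k$.

*Proof.* The operators $T_k,\dots,T_n$ are linear over $\pi_nV_{k-1}$. After renumbering the variables, we may therefore assume that $k=1$ and $f\in K[x_1^{\pm1}]$. For $y=x_j^{\pm1}$ put
$$A(y)=\frac{(1-ay)(1-by)}{1-y^2}\prod_{l\ne j}\psi(yx_l)\psi(y/x_l).$$

Expand each factor as $T_i=(t_i-\psi_i)+\psi_is_i$. This gives $J_1^{(n)}f=\sum_yC_yf(1/y)$, with unique rational functions $C_y$ that do not depend on $f$.

Each $s_i$ moves a letter by at most one step along $x_1,\dots,x_n,x_n^{-1},\dots,x_1^{-1}$. To carry $x_1$ to $x_1^{-1}$ we must use all $2n-1$ reflections, and multiplying their coefficients gives $C_{x_1}=A(x_1)$. To carry $x_1$ to $x_2^{-1}$ we must use all but the leftmost one. Thus
$$C_{x_2}=(t-\psi_1)\,s_1\big(A(x_1)/\psi_1\big)=A(x_2)\frac{(1-t)x_2}{x_1-tx_2}.$$

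By the braid relations, $J_1^{(n)}$ commutes with $T_2,\dots,T_n$. So $J_1^{(n)}f$ is $W_{>1}$-invariant, which determines $C_y$ for all $y\ne x_1^{\pm1}$. The last coefficient is determined by $J_1^{(n)}1=t_\infty t^{2n-2}$. Similarly, $S_1^{(n)}f$ is $W_{>0}$-invariant, and its coefficient of $f(1/x_1)$ is $A(x_1)$. Therefore
$$J_1^{(n)}f=t_\infty t^{2n-2}f+\sum_y(1-t)yA(y)\frac{f(1/y)-f(x_1)}{x_1-ty},\qquad S_1^{(n)}f=\sum_yA(y)f(1/y).$$

Put $\phi_x(z)=\psi(zx)\psi(z/x)$ and $\Phi=\prod_{j\le n}\phi_{x_j}$. We use four elementary properties:

- The expansion of $\Phi$ at $0$ is $\pi_n\Omega_1$.
- $\Phi(z)\Phi(1/tz)=t^{2n}$.
- $\Phi(z)=t^n$ when $tz^2=1$.
- $\operatorname{Res}_{z=y}w\Phi\,dz=-(1-t)yA(y)$.

Let $g$ be either bracket in (1). A pole of $g$ at $z=x_1/t$ is cancelled by a zero of $\Phi$. So the residue theorem for $gw\Phi\,dz$ gives $\sum_y(1-t)yA(y)g(y)=\pi_n\mathcal R[g]$, as required. ∎

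For $i\le k$, define $J_i=T_i\cdots T_{k-1}J_kT_{k-1}\cdots T_i$ on $V_k$. By transfer, these definitions agree for different $k$. Set
$$Y_i=t^iu^{-1}B_iJ_i,\qquad Y_1^*=t_0^{-1}UY_1U+(a+b)U,\qquad Y_{i+1}^*=t^{-1}T_iY_i^*T_i.\tag{3}$$
These operators are three-term. By (F1), the same formulas hold in rank $n$ with $u=t^n$.

Finally, define the three-term operator $D$ on $V_{k-1}$ by
$$D=\sum_{i<k}\big(Y_i+Y_i^*-\theta ut^{-i}-u^{-1}t^i\big)+t^ku^{-1}S_k(B_k-t_0).\tag{4}$$

We check (4) in rank $n\ge k$, on a $W_{>k-1}$-invariant polynomial $f$. Write $\equiv$ for equality up to $\kappa f$, where the scalar $\kappa$ does not depend on $f$.

By (F1), $T_iY_i^*f=Y_{i+1}^*f$ and $T_iY_{i+1}f=Y_if$ for $k\le i<n$. Also $t_0B_i^{-1}=B_i+1-t_0$, since $B_i$ is conjugate to $T_0$. So $T_nY_n^*f=\theta B_n^{-1}f\equiv Y_nf$. Summing over the final segments gives
$$S_k^{(n)}Y_k^*f\equiv\sum_{i\ge k}(Y_i+Y_i^*)f .$$
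On the other hand, $Y_k^*=\theta t^{n-k}(J_k^{(n)})^{-1}B_k^{-1}$, and $B_k^{-1}f$ is $W_{>k}$-invariant. The symmetrizer absorbs $(J_k^{(n)})^{-1}$ as the scalar $t_\infty^{-1}t^{2k-2n}$. Hence
$$S_k^{(n)}Y_k^*f\equiv t^{k-n}S_k^{(n)}(B_k-t_0)f .$$
So the two sides of (4) differ by a scalar operator. Both kill $1$, so they are equal.

By transfer, $D$ does not depend on $k$, and all relations valid in large rank hold identically in $u$. This includes commutativity. ∎

## 4. Proof of Theorem B

**Existence, uniqueness and (1).** By (F2) and Lemma 1, the operators $Y_i,Y_i^*$ $(i\le k)$ and $D$ are triangular in the basis $m_\alpha$. Their diagonal entries are $y_i(\nu)$, $\theta/y_i(\nu)$ and $\varepsilon(\nu)$, where $\nu=\nu(\alpha)$. Each $\alpha$ has finitely many predecessors in $\mathcal I_k$.

At a regular $\xi$ these entries determine $\alpha$:

- Suppose $\xi\in L^\times$. Then $1$ and $\theta\xi^2$ are linearly independent over $\mathbb Q(q,t)$. So $\xi y_i$ determines $\lambda_i$, and $\xi\varepsilon$ determines $\nu^+$.
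- Suppose $\xi\in\{0,\infty\}$. Then exactly one of $y_i[\xi]$ and $(\theta/y_i)[\xi]$ is nonzero. Which one it is decides whether $\lambda_i>0$, and its power of $q$ then gives $\lambda_i$. Again $\varepsilon[\xi]$ determines $\nu^+$.

In both cases, $\lambda$ and $\nu^+$ determine $\mu$.

In particular, the joint diagonal entries are distinct over $K(u)$. Since the operators commute, the $E_\alpha$ exist and are unique.

Multiply the operators by $u$ if $\xi=0$, and by $u^{-1}$ if $\xi=\infty$, so that they have no pole at $\xi$. For each $\beta<\alpha$ choose one of them, $O_\beta$, whose diagonal entries $o_\beta(\alpha)$ and $o_\beta(\beta)$ differ at $\xi$. Then
$$E_\alpha=\prod_{\beta<\alpha}\frac{O_\beta-o_\beta(\beta)}{o_\beta(\alpha)-o_\beta(\beta)}\;m_\alpha ,$$
which has no pole at $\xi$. This proves (1).

**(2).** Put $\nu=\nu(\alpha)$. The polynomial $\pi_nE_\alpha(t^n)$ is $W_{>k}$-invariant and equals $x^\nu+(\text{lower terms})$. Its eigenvalues force it to lie in the span of the $E^{(n)}_{w\nu}$ with $w\in W_{>k}$.

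A nonzero invariant in this span contains some $x^{w\nu}$, and hence contains $x^\nu$. So the invariants in the span form a line. Its monic generator is, by definition, the partially symmetric Koornwinder polynomial. The partial Hecke symmetrization of any $E^{(n)}_{w\nu}$ lies on this line.

If $r\in K(u)$ has no pole at $0$, then $r(t^n)\to r(0)$ $t$-adically. The same holds at $\infty$ in the $t^{-1}$-adic topology. This identifies Wu's limits up to scalars. For $k=0$, the specializations at $u=t^n$ characterize Rains's lift.

We record three consequences:

- $E_\lambda$ specializes to $E^{(n)}_{(\lambda,0,\dots,0)}$.
- $E_{(\lambda,0)}=E_\lambda$, so $E_\lambda$ is an eigenvector of every $Y_i$.
- In $V_{k+\ell(\mu)}$, comparison of leading terms gives
$$E_{\lambda|\mu}=E_{(\lambda,-\mu)}+(\text{a combination of lower }E_\beta).\tag{5}$$

**(3).** Expand $E_{\lambda|\mu}\in V_k$ in the eigenbasis of $V_{k+1}$. Only indices $(\lambda,r|\mu')$ with the same partition $\nu^+$ occur. The only one with $r=0$ is $(\lambda,0|\mu)$.

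At $u=t^n$, its coefficient is the coefficient of $E^{(n)}_{(\lambda,0,-\mu,0,\dots)}$ in $\pi_nE_{\lambda|\mu}(t^n)$. By (F3), in a vector killed by $T_i-t$, the coefficient of $E^{(n)}_\nu$ with $\nu_i>\nu_{i+1}$ is $\psi(\eta)$ times that of $E^{(n)}_{s_i\nu}$.

Start from $(\lambda,-\mu,0,\dots)$ and move one zero to the left past $-\mu$. The required coefficient is then $\prod_j\psi(\eta_j)$, where $\eta_j\in q^{-\mu_j}t^{\mathbb Z}$ does not depend on $n$. This is a nonzero constant.

So the vectors $E_{\lambda,r|\mu'}(\xi)$ with $r\ne0$ complete a basis of $L\otimes V_k$ to a basis of $L\otimes V_{k+1}$. Induction on $k$ gives (3).

**(4).** By (2) of Section 3, $J_i$ acts on $V_{i-1}$ as the scalar $t_\infty u^2t^{-2i}$. So $Y_i[0]$ kills $V_{i-1}$. This settles the case $\xi=0$.

Let $\xi\ne0$, and let $f\in L\otimes V_k$ be a common eigenvector of all the $Y_i[\xi]$. The spectral projections from part (1) are polynomials in operators that commute with every $Y_i[\xi]$. So we may assume $f=E_{\lambda|\mu}(\xi)$.

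Suppose $\mu\ne\emptyset$, and put $l=k+\ell(\mu)$. By (5), the eigenvalues of $Y_l[\xi]$ and $Y_{l+1}[\xi]$ on $f$ are nonzero, and their ratio lies in $q^{\mu_{\ell(\mu)}}t^{\mathbb Z}$. But $T_lf=tf$ and $T_lY_{l+1}T_l=tY_l$ force this ratio to be $t$. Hence $\mu=\emptyset$.

Every $f$ in the span of the $E_\lambda(\xi)$ satisfies $Y_i[\xi]f=(Y_i[\xi]1)f$ for large $i$. However,
$$Y_i[\xi]p_1=(Y_i[\xi]1)\,t_0^{-1}B_ip_1,\qquad Y_i[\xi]1\ne0 .$$
Also $B_ip_1\ne t_0p_1$, because $s_0p_1\ne p_1$. So $p_1$ is not in the span. ∎

## 5. Submodules, and irreducibility at $0$ and $\infty$

From now on, scalars are extended to $L$. Let $J_k[\xi]$ and $S_k[\xi]$ be the values at $u=\xi$ if $\xi\ne\infty$, and the coefficients of $u^2$ if $\xi=\infty$.

Let $M$ be a submodule of $V(\xi)$, and put $M_k=M\cap V_k$. By (3), $M$ is stable under every $J_k[\xi]$ and $Y_k^*[\xi]$.

**Lemma 3.** For every $\xi\in\mathbb P^1(L)$ the following hold.

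(a) $M$ is an ideal.

(b) $S_k[\xi]M_k\subseteq M_{k-1}$, and $D[\xi]M\subseteq M$.

(c) If $M\ne0$, then $M$ contains a nonzero Laurent polynomial in the $x_i$ alone.

*Proof.* (a) We prove $p_rM\subseteq M$ by induction on $r$. Given $g\in M$, choose $k$ with $g\in V_{k-1}$. Then $g\cdot J_k[\xi](x_k^m)=J_k[\xi](gx_k^m)$ lies in $M$ for all $m$.

If $\xi\ne\infty$, consider $x_kJ_k[\xi](x_k^{r+1})$. If $\xi=\infty$, consider $J_k[\infty](x_k^{-r})$. By (1), this element is a nonzero constant times $p_r$, plus a polynomial in the $x_i^{\pm1}$ and $p_1,\dots,p_{r-1}$. Hence $p_rg\in M$.

(b) Put $Q=X_kJ_kX_k-tJ_k$. Formula (1) gives
$$Qf-f\cdot Q1=(1-t)(S_kf-f\cdot S_k1)\qquad(f\in V_k).$$
Together with (a), this proves the first claim. The second follows from (4).

(c) Let $\mathbb F=L(x_1,x_2,\dots)$, and let $M'\subseteq\mathbb F[p_1,p_2,\dots]$ be the $\mathbb F$-span of $M$. It is stable under all $s_i=1+\psi_i^{-1}(T_i-t_i)$. So it is stable under the conjugate $\sigma_j$ of $s_0$ given by
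$$x_j\mapsto q/x_j,\qquad p_r\mapsto p_r+\delta_r(x_j),\qquad \delta_r(x)=(q^r-1)x^{-r}+(q^{-r}-1)x^r .$$

Take $0\ne f\in M'$ of least total degree in the $p_r$, and choose $j$ such that $x_j$ does not occur in $f$. Then $\sigma_jf-f$ has smaller degree, so it vanishes. Hence $f$ is invariant under translation by $(\delta_r(z))_r$ for every $z\in L^\times$.

In characteristic zero, the translations fixing a polynomial form a linear subspace. The functions $\delta_r$ are linearly independent, so these translations span all directions in the finitely many $p_r$ that occur in $f$. Therefore $f\in\mathbb F$. Clearing denominators proves (c). ∎

**Proposition 4.** $V(0)$ and $V(\infty)$ are irreducible.

*Proof.* Formula (1) gives
$$J_k[0]x_k=x_k^{-1},\qquad J_k[0]x_k^m=0\quad(m\le0),$$
$$J_k[\infty]1=t_\infty t^{-2k},\qquad J_k[\infty]x_k^m=0\quad(m>0).$$
Let $M\ne0$. By Lemma 3(c) there is a nonzero $F\in M\cap L[x_1^{\pm1},\dots,x_k^{\pm1}]$. Choose $k$ minimal, and suppose that $k\ge1$.

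If $\xi=0$, multiply $F$ by a power of $x_k$ so that its highest exponent in $x_k$ is $1$. If $\xi=\infty$, make its lowest exponent $0$. Applying $J_k[\xi]$ then shows that the corresponding extreme coefficient of $F$ lies in $M$. This contradicts the minimality of $k$.

So $1\in M$, and $M=V(\xi)$ by Lemma 3(a). ∎

## 6. A reducible parameter is regular

At non-regular $\xi$ the spectrum can degenerate. We study the zero set of a submodule instead.

**Proposition 5.** If $\xi\in L^\times$ and $V(\xi)$ is reducible, then $\xi^2$ lies in the group generated by $q,t,a^2,b^2,c^2,d^2$. In particular, $\xi$ is regular.

*Proof.* Let $M$ be a nonzero proper submodule. Fix $0\ne F(x_1,\dots,x_N)\in M$ as in Lemma 3(c).

Since $M_0$ is a proper ideal of $V_0$, it is killed by an $L$-algebra map from $V_0$ to some algebraically closed field $L'$. Let $\mathcal Z_k$ be the set of $L$-algebra maps $V_k\to L'$ that kill $M_k$. Thus $\mathcal Z_0\ne\emptyset$.

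Call $\chi\in\mathcal Z_{k-1}$ *rational* if $\chi(\Omega_k)$ is the expansion of a rational function $\Phi_k$ with $\Phi_k(z)\Phi_k(1/tz)=v^2$, where $v=\xi t^{1-k}$. We have $\Omega_{k+1}=\Omega_k/\phi_{x_k}$ and $\phi_x(z)\phi_x(1/tz)=t^2$. So rationality depends only on $\chi|_{V_0}$.

**Step 1: extending points.** For $\chi\in\mathcal Z_{k-1}$, let $\mathfrak a\subseteq L'[x_k^{\pm1}]$ be the ideal spanned by $\chi(M_k)$. The extensions of $\chi$ to $\mathcal Z_k$ correspond to the zeros of $\mathfrak a$.

For $g\in\mathfrak a$, put $\tilde g(z)=(1-az)(1-bz)g(1/z)$. By Lemma 3(b), the functional $\chi\circ S_k[\xi]$ kills $x_k^r(x_k^2-t)g$ for every $r\in\mathbb Z$. For these elements the residues at $tz^2=1$ vanish. So (1) gives the coefficientwise identity
$$\tilde g(z)\,\chi(\Omega_k(z))=v^2\,\tilde g(z)\,\chi(\Omega_k(1/tz))^{-1}.$$
The exponents of $z$ are bounded below on the left and bounded above on the right. So both sides are the same Laurent polynomial. This has two consequences.

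(i) *Every $\chi\in\mathcal Z_0$ is rational.* Otherwise $\mathfrak a=0$ at every stage, and $\chi$ extends to $\mathcal Z_N$ with arbitrary nonzero values of $x_1,\dots,x_N$. This contradicts $F\ne0$.

(ii) *If $y\ne1/a,1/b$ is a pole of $\Phi_k$, then $\chi$ extends to $\mathcal Z_k$ by $x_k\mapsto1/y$.* Indeed, $\tilde g\Phi_k$ is a Laurent polynomial, so $g(1/y)=0$ for all $g\in\mathfrak a$.

**Step 2: moving poles.** Let $\Gamma=q^{\mathbb Z}t^{\mathbb Z}$. Call a coset $C$ of $\Gamma$ in $L'^\times$ *good* if $C\ne C^{-1}$ and $C$ contains none of $a^{\pm1},b^{\pm1},c^{\pm1},d^{\pm1}$.

Take $\chi\in\mathcal Z_0$, and write $\Phi=\Phi_1$. Let $C$ be good. For $y\in C$, let $o(y)$ be the order of the pole of $\Phi$ at $y$, counted negatively at a zero.

Suppose $o(y)>0$. By (ii), $\chi$ extends to some $\chi'\in\mathcal Z_1$ with $x_1\mapsto1/y$. At this point $\psi_0$ is finite and nonzero, because $C$ is good. Since $\psi_0(s_0f-f)\in M_1$ for all $f\in M_1$, we get $\chi'\circ s_0\in\mathcal Z_1$.

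Restricting to $V_0$ gives a new point of $\mathcal Z_0$, whose function is $\Phi\,\phi_{qy}/\phi_y$. Call this a *move at $y$*. Inside $C$, it changes $o$ by
$$-1,\ +1,\ +1,\ -1\qquad\text{at}\qquad y,\ qy,\ y/t,\ qy/t\quad\text{respectively.}$$

**Step 3: $\sum_{y\in C}o(y)\le0$ for every good $C$.** Suppose that the sum is positive. Identify $C$ with $\mathbb Z^2$ by $(i,j)\mapsto y_0q^it^{-j}$, and use the product order. Choose $y_0$ and $R$ so that $o$ is supported in $[0,R]^2$. Moves keep the support inside $\mathbb Z_{\ge0}^2$.

Put $G(y)=\sum_{y'\le y}o(y')$. A move at $y$ changes $G$ only at $y$.

Choose points $z_l=(i_l,j_l)$ of $C$ with $R\le i_1<\dots<i_N$ and $j_1>\dots>j_N\ge R$, such that
$$F(1/z_1,\dots,1/z_N)\ne0 .$$
This is possible: fix the $j_l$ and choose the $i_l$ one at a time, avoiding finitely many values at each step. The $z_l$ are pairwise incomparable, and $G(z_l)>0$.

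Let $\mathcal D$ be the finite set of points of $\mathbb Z_{\ge0}^2$ that lie strictly below some $z_l$. It contains no $z_l$. Go through $\mathcal D$ in lexicographic order, and at each point make moves until $o\le0$ there. A move does not affect earlier points. So at the end $o\le0$ on all of $\mathcal D$, while each $G(z_l)$ is unchanged. Therefore $o(z_l)\ge G(z_l)>0$ for every $l$.

Now apply (ii) $N$ times, sending $x_l\mapsto1/z_l$. This is allowed because, inside $C$, division by $\phi_{z_l}$ lowers the pole order only at $z_l$. We obtain a point of $\mathcal Z_N$ at which $F\ne0$, which is a contradiction.

**Step 4: conclusion.** We have $\Phi(0)=1$ and $\Phi(z)\Phi(1/tz)=\xi^2$. Hence, with products over the poles $y$ counted with multiplicity,
$$\Phi(z)=\prod_y\frac{1-tyz}{1-z/y},\qquad \xi^2=\Phi(\infty)=\prod_yty^2 .$$
The number of zeros in $C$ equals the number of poles in $C^{-1}$. Applying Step 3 to both $C$ and $C^{-1}$ shows that a good coset and its inverse contain equally many poles. So the product of all poles in good cosets lies in $\Gamma$.

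The square of any other pole lies in the group generated by $\Gamma$ and $a^2,b^2,c^2,d^2$. This proves the first assertion. It follows that $abcd\,\xi^2$ is a monomial of odd degree in $a$, so $\xi$ is regular. ∎

## 7. Irreducibility at regular parameters outside $\Sigma$

**Proposition 6.** If $\xi\in L^\times$ is regular and $\xi\notin\Sigma$, then $V(\xi)$ is irreducible.

*Proof.* We evaluate everything at $u=\xi$. Coefficients in the eigenbasis may be computed in large finite rank and then specialized, by transfer and Theorem B.

Let $M\ne0$ be a submodule. By Lemma 3(b) and Theorem B(1), each $M_k$ is spanned by the $E_\alpha$ that it contains. By (5), $M$ contains some $E_\lambda$ with $\lambda\in\mathbb Z^k$. We show that the set of such $\lambda$ is closed under three operations.

*(a) Permuting entries.* Suppose $\lambda_i\ne\lambda_{i+1}$. By (F3), the coefficient of $E_{s_i\lambda}$ in $T_iE_\lambda$ is $1$ or $h(\eta)$, where $\eta=y_i(\lambda)/y_{i+1}(\lambda)$. Either $\eta\in q^{\lambda_{i+1}-\lambda_i}t^{\mathbb Z}$, or one of $\eta^{\pm1}$ lies in $\theta\xi^2\Gamma$. In both cases $\eta\notin t^{\mathbb Z}$, so $h(\eta)\ne0$.

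*(b) Replacing $\lambda_k=-m<0$ by $m$.* Let $\lambda'$ be the new index. Put
$$y=y_k(\lambda)=\theta u\,q^mt^{-\rho},\qquad \rho\ge1 .$$
We compute the coefficient of $E_{\lambda'}$ in $J_kE_\lambda$, working in rank $n$.

By (F3), each factor of $T_k\cdots T_n\cdots T_k$ either fixes the index or reflects it. To reach $\lambda'$, every factor must reflect. The entry $-m$ passes $n-k$ zeros, changes sign, and passes them again. These zeros carry the eigenvalues $\theta t^r$ for $0\le r<n-k$. So the coefficient is
$$h_\infty(y)\prod_{r=0}^{n-k-1}h\Big(\frac y{\theta t^r}\Big)\,h\Big(\frac1{yt^r}\Big).$$
Since $h(z/t^r)=t(z-t^{r-1})(z-t^{r+1})/(z-t^r)^2$, the product telescopes. With $e=ut^{-k}$, it equals
$$\frac{t_\infty e^2}{t^2}\,(ty-\theta)(y-t)(y+t_0)(y+t_\infty)\cdot\frac{(y-\theta e)(1-ye)}{(y-\theta e/t)(1-ye/t)(y^2-\theta)^2}.$$
At $u=\xi$ the last fraction is finite and nonzero, because $m\ge1$ and $\xi$ is regular. The four linear factors vanish exactly when $\xi=\gamma^{-1}q^{-(m-1)}t^{\rho-1}$, with
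$$\gamma=q,\quad abcd/t^2,\quad qab/t,\quad cd/t$$
respectively. These values lie in $\Sigma$, so the coefficient is nonzero.

*(c) Replacing $\lambda_1=m>0$ by $1-m$.* By (F3), this can fail only if $E_\lambda$ is an eigenvector of $U$. It is then also an eigenvector of $UY_1$. The two quadratic relations in (F1) give
$$y_1(\lambda)=\xi^{-1}q^{-m}t^{\rho_1}\in\{ac/q,\ ad/q,\ bc/q,\ bd/q\}.$$
This means that $\xi=\gamma^{-1}q^{-(m-1)}t^{\rho_1-1}$ with $\gamma\in\{ac/t,ad/t,bc/t,bd/t\}$, which is excluded.

If $\lambda\ne0$, operations (a) and (b) make its first entry positive. Operation (c) then lowers $\sum_i|\lambda_i|$ by one. By induction $1\in M$, so $M=V(\xi)$. ∎

## 8. The invariant form: proofs of Theorems C and D

Let $I:K(u)\otimes V\to K(u)$ be the spectral projection onto $\ker D$. It takes the coefficient of $1$ in the eigenbasis of any $V_k$. By Theorem B, it has no pole at a regular $\xi$, where it specializes to $I_\xi$. At $u=t^n$ it equals $I^{(n)}\pi_n$ on $V_k$, for $n>k$.

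In rank $n$ we have $I^{(n)}T_i=t_iI^{(n)}$, because $T_i$ commutes with $D^{(n)}$. Moreover,
$$g\,T_if-f\,T_ig=(T_i-t_i)(f\cdot s_ig).$$
So $T_0,\dots,T_n$ are self-adjoint for the form $I^{(n)}(fg)$. The palindromic words $J_k^{(n)}$ are then self-adjoint too. By transfer, all $T_i$ and $J_k[\xi]$ are self-adjoint for $I_\xi(fg)$, and
$$I_\xi(S_k[\xi]f)=(S_k[\xi]1)\,I_\xi(f)\qquad(f\in V_k).\tag{6}$$

**The radical.** The radical $\mathcal N$ of the form is therefore a submodule. It is proper because $I_\xi(1)=1$.

Let $M$ be any proper submodule. It is stable under $D[\xi]$ and does not contain $1$, so $I_\xi(M)=0$. It is also an ideal, so $M\subseteq\mathcal N$. This proves the first assertion of Theorem D.

Since $S_l$ is $V_{l-1}$-linear, repeated use of (6) gives the following statement.

> $(*)$ Suppose that $S_l[\xi]1\ne0$ for all $l$. If $f\in V_k$ is orthogonal to $V_k$, then $f\in\mathcal N$.

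**Reducibility on $\Sigma$.** Let $\xi=\gamma^{-1}q^{-i}t^j\in\Sigma$. Then $abcd\,\xi^2$ is a monomial of odd degree in $a$, so it is transcendental over $\mathbb Q(q,t)$. Thus $\xi$ is regular, and no $R_\mu$ has a pole at $abcd\,\xi^2$.

By (2), $S_l1$ vanishes only at $u=t^{l-1}$ and $u=t^l/(ab)$. Neither value lies in $\Sigma$, so $(*)$ applies.

Let $\mu$ be the rectangle with $j+1$ rows and $i+2$ columns. Then $N_\mu(\xi)=0$. By (F4) and transfer, the nonzero vector $E_{\emptyset|\mu}(\xi)$ is orthogonal to $V_0$. By $(*)$ it lies in $\mathcal N$. Hence $V(\xi)$ is reducible.

Together with Propositions 4, 5 and 6, this proves Theorem C. ∎

**Biorthogonality.** In rank $n$, the adjoint of $Y_i$ is given by the reversed word. Since $\overline{T_j\bar f}=T_j^{-1}f$, this adjoint is the operator $g\mapsto\overline{Y_i^{-1}\bar g}$. It acts on $\overline{E^{(n)}_\nu}$ by the scalar $y_i(\nu)$. Hence
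$$I^{(n)}\big(E^{(n)}_\nu\,\overline{E^{(n)}_{\nu'}}\big)=0\qquad(\nu\ne\nu').$$
Distinct $\alpha,\beta\in\mathcal I_k$ correspond to disjoint $W_{>k}$-orbits. So Theorem B(2) and transfer give $I(E_\alpha\overline{E_\beta})=0$. The bar inverts $u$, so setting $u=0$ gives
$$I_0\big(E_\alpha(0)\,\overline{E_\beta(\infty)}\big)=0\qquad(\alpha\ne\beta).$$
Finally, $S_l[0]1=1/(1-t)\ne0$, and $\mathcal N=0$ at $\xi=0$ by Proposition 4. By $(*)$, the form is nondegenerate on $V_k$. Both families are bases of $V_k$, so the diagonal pairings are nonzero. This proves Theorem D. ∎

## References

- [BW] M. Bechtloff Weising, *Stable-limit non-symmetric Macdonald functions*, Algebr. Comb. 7 (2024), 1845–1878.
- [CM] E. Carlsson and A. Mellit, *A proof of the shuffle conjecture*, J. Amer. Math. Soc. 31 (2018), 661–697.
- [IW1] B. Ion and D. Wu, *The stable limit DAHA and the double Dyck path algebra*, arXiv:2011.12189.
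- [IW2] B. Ion and D. Wu, *The stable limit DAHA: the structure of the standard representation*, arXiv:2504.03113.
- [Ka] M. Kasatani, *The polynomial representation of the double affine Hecke algebra of type $(C_n^\vee,C_n)$ for specialized parameters*, arXiv:0807.2714.
- [R1] E. M. Rains, *$BC_n$-symmetric polynomials*, Transform. Groups 10 (2005), 63–132.
- [R2] E. M. Rains, *A difference-integral representation of Koornwinder polynomials*, arXiv:math/0409437.
- [Sa] S. Sahi, *Nonsymmetric Koornwinder polynomials and duality*, Ann. of Math. 150 (1999), 267–282.
- [Sc] P. Schlösser, *Intermediate Macdonald polynomials and their vector versions*, SIGMA (2026), 057; arXiv:2310.17362.
- [St] J. V. Stokman, *Koornwinder polynomials and affine Hecke algebras*, Int. Math. Res. Not. 2000, no. 19, 1005–1042.
- [Wu] D. Wu, *Stable limit DAHA of type $(C^\vee,C)$ and stable limit Koornwinder polynomials*, arXiv preprint, July 2026.
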